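# The Exact Modular Average of the Hall Viscosity of Hierarchical Wave Functions on the Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Berry curvature of hierarchical quantum Hall states, integrated over the moduli space of flat tori. The calculation covers the Blok–Wen wave functions at every level of the hierarchy, and projected composite fermion states at every odd-denominator filling below one. It is exact at every particle number and uses no screening or normalization hypothesis. The extensive part of the averaged Hall viscosity is fixed by the shift, as Read's relation predicts. The remainder is independent of the system size and is given by the chiral central charge and a Dedekind sum.

## 1. Introduction

The hierarchy of Haldane and Halperin [2] builds new quantum Hall fluids by condensing the quasiparticles of older ones. Li [1] put the Blok–Wen form [3] of these wave functions on the torus, using multi-component anyon wave functions, and obtained a multiplet of $|\det\Lambda|$ states, where $\Lambda$ is the matrix of the hierarchy. Another form was studied in [4]. These works concern the degeneracy, the statistics and the modular matrices. Here we determine a transport coefficient of the same states.

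Avron, Seiler and Zograf [5] identified the Hall viscosity $\eta_H$ with the Berry curvature in the modular parameter $\tau$. For a filled Landau level they showed that its average over the fundamental domain is a topological invariant. For $N$ electrons in a fractional state on an area $A$, Read [6] proposed $\eta_H=\hbar\mathcal S N/4A$, where $\mathcal S$ is the shift [7].

The derivations of this relation for Laughlin states [6,8] use plasma screening. For chiral hierarchical states, Fremling, Hansson and Suorsa [9] assume that an extra Berry phase is absent. For the Jain states $n/(2pn+1)$, Pu, Fremling and Jain [10] assume a large-$N$ behaviour of the normalization. Further evidence is numerical [9–11]. The exact Chern class calculations of [12] treat Laughlin and multilayer states, with fluxes or quasihole positions as the parameters. We know of no unconditional result for the viscosity of hierarchical states.

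Let $\mathcal F$ be the fundamental domain of $SL(2,\mathbb Z)$, let $\tau=\tau_1+i\tau_2$, and put
$$v(\tau)=\frac{4A\,\eta_H(\tau)}{\hbar},\qquad \bar v=\frac3\pi\int_{\mathcal F}v(\tau)\,\frac{d\tau_1d\tau_2}{\tau_2^2}.$$

**Theorem.** *Consider either*

*(A) the Blok–Wen states of [1], at any level, with $p_1$ odd and $p_2,\dots,p_n$ even, all positive; or*

*(B) the projected composite fermion states of section 5, at any filling in $(0,1]$ with odd denominator.*

*Write the filling as $\nu=r/d$ in lowest terms, and let $N$ be any positive multiple of $r$. The $d$ states are nonzero and orthogonal for every $\tau$, they tend to the Tao–Thouless states as $\tau_2\to\infty$, and*
$$\boxed{\ \bar v=N\mathcal S-2(c_--\nu)-12\,s(r,d)\ }\tag{1}$$
*Here $c_-$ is the chiral central charge and $s(r,d)=\sum_{j=1}^{d-1}((j/d))((jr/d))$ is the Dedekind sum, with $((t))=t-\lfloor t\rfloor-\frac12$ for non-integer $t$.*

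The numbers $\mathcal S$ and $c_-$ take their standard values, recalled in (15), (17) and (18). The theorem concerns the average over $\tau$. We do not prove a thermodynamic limit at fixed $\tau$.

The difficulty is that the Blok–Wen states are not holomorphic in $\tau$, so their norm does not determine their curvature. We use Stokes' theorem instead. This needs the modular weight, the absence of zeros in $\tau$, and the exact phase of the state on a thin torus. Thin limits of Jain and conformal field theory wave functions were studied in [13]; we need them with their phase and with control of derivatives.

Section 2 fixes the notation and reduces $\bar v$ to two exponents. Section 3 diagonalizes the integral over quasiholes. Sections 4 and 5 prove cases (A) and (B). Section 6 contains some remarks.

## 2. Basic Notations and the Modular Average

### 2.1 Theta functions

Write $e(u)=e^{2\pi iu}$ and $q^u=e(u\tau)$. A point is $\xi=(x,y)\in\mathbb R^2$, with $z=x+\tau y$. For $\gamma\in\mathbb Z^2$ put $\gamma\wedge\xi=\gamma_1y-\gamma_2x$ and $\epsilon(\gamma)=(-1)^{\gamma_1+\gamma_2+\gamma_1\gamma_2}$. At flux $\Phi$ the one-particle space $\mathcal H_\Phi$ is defined by
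$$f(\xi+\gamma)=\epsilon(\gamma)^\Phi\, e(\Phi\,\gamma\wedge\xi/2)\,f(\xi),$$
with measure $dx\,dy$. It does not depend on $\tau$, and all $\tau$-derivatives are taken at fixed $\xi$. Other boundary phases are reached by a $\tau$-independent translation, which does not change $v(\tau)$.

For $N$ particles put $\Xi=\sum\xi_i$ and $\mathbf 1=(1,\dots,1)$. For a positive matrix $G$ and $\mu\in\mathbb R^N$ define
$$g^G_\mu=e(\tfrac12y\cdot Gz+\mu\cdot z)\,q^{\frac12\mu\cdot G^{-1}\mu}.$$
Its modulus is a Gaussian in $y$ of height one, centred at $-G^{-1}\mu$. A number $G$ stands for a multiple of the identity. The functions
$$\theta^M_c=\sum_{\kappa\in c+M\mathbb Z}e(\kappa/2)\,g^M_\kappa,\qquad c\in(\tfrac M2+\mathbb Z)/M\mathbb Z,$$
form an orthogonal basis of the lowest Landau level (LLL) of $\mathcal H_M$, with squared norm $(2M\tau_2)^{-1/2}$. The odd theta function is $\vartheta=\theta^1_{1/2}$.

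With Dedekind's function $\eta(\tau)$, define
$$\Delta=\Delta_N=\eta^{-(N-1)(N-2)/2}\prod_{i<j}\sqrt{-1}\,\vartheta(\xi_i-\xi_j).$$
Put $\delta_i=i-\frac{N+1}2$ and $G_0=N-\mathbf 1\mathbf 1^T$. The Weyl–Kac denominator identity [14] reads
$$e(-\tfrac12y\cdot G_0z)\,\Delta=\sum_{\delta'}\operatorname{sgn}(\delta')\,q^{|\delta'|^2/2N}e(\delta'\cdot z)=q^{|\delta|^2/2N}e(\delta\cdot z)\,D.\tag{2}$$
The sum runs over the $\delta'\in\delta+\mathbb Z^N$ with zero sum whose entries are distinct mod $N$. The sign is that of the permutation taking $\delta$ to $\delta'$ mod $N$, and
$$D=\prod_{n\ge1}(1-q^n)^{N-1}\prod_{i<j}(1-q^{n-1}e(z_i-z_j))(1-q^ne(z_j-z_i)).$$
Thus $D$ is a power series with constant term 1 in $u_i=e(z_i-z_{i+1})$, $i<N$, and $u_N=q\,e(z_N-z_1)$. All $|u_i|$ are less than 1 on the alcove
$$\mathcal C:\quad y_1>\dots>y_N>y_1-1 .$$

For coprime $a,b>0$ let $\Theta^{a,b}_{lm}=\theta^{ab}_{ab/2+al+bm}$, with $l\in\mathbb Z_b$ and $m\in\mathbb Z_a$. Shifting the series gives
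$$\begin{aligned}\Theta^{a,b}(X+\gamma/b)&=e(a\gamma\wedge X/2)\,(\rho_{a/b}(\gamma)\otimes1)\,\Theta^{a,b}(X),\\ \Theta^{a,b}(X+\gamma/a)&=e(b\gamma\wedge X/2)\,(1\otimes\rho_{b/a}(\gamma))\,\Theta^{a,b}(X).\end{aligned}\tag{3}$$
Here $(\rho_{a/b}(1,0)f)_l=(-1)^ae(al/b)f_l$ and $(\rho_{a/b}(0,1)f)_l=(-1)^af_{l+1}$, while $\rho_{a/b}(\gamma+\gamma')=e(a\gamma\wedge\gamma'/2b)\rho_{a/b}(\gamma)\rho_{a/b}(\gamma')$. This projective representation is irreducible and **depends only on $a/b$ mod 2**.

The two modular generators act by
$$(\xi',\tau',J)=((x-y,y),\,\tau+1,\,1)\quad\text{and}\quad((y,-x),\,-1/\tau,\,\tau).$$
The sign $\propto$ will mean equality up to a positive factor depending only on $\tau$. A vector-valued function has *weight* $w$ if, for both generators,
$$F(\xi';\tau')\propto J^w\,U F(\xi;\tau)$$
with a constant unitary matrix $U$. The vector $(\theta^M_c)_c$ and $\eta$ have weight $\frac12$ [15], so $\Delta_N$ has weight $\frac{N-1}2$.

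The matrix $U$ of $\Theta^{a,b}$ has the form
$$U=U_{a/b}\otimes U_{b/a},\tag{4}$$
where $U_{a/b}$ depends, up to a phase, only on $a/b$ mod 2. Indeed, by (3), conjugation by $U$ takes $\rho_{a/b}(\gamma)\otimes1$ to $\rho_{a/b}(\gamma')\otimes1$, where $\gamma'$ is the modular image of $\gamma$. It acts likewise on the second factor. Each family generates a full matrix algebra, and Schur's lemma gives (4).

### 2.2 Regular multiplets

Let $N/\Phi=r/d$. The centre-of-mass translations
$$t(\gamma)F=e(-\gamma\wedge\Xi/2)\,F(\xi_1+\gamma/\Phi,\dots,\xi_N+\gamma/\Phi)$$
satisfy $t(\gamma)t(\gamma')=e(\nu\gamma\wedge\gamma'/2)\,t(\gamma+\gamma')$. Hence every $d$-dimensional representation of them is irreducible [16].

The *spread* of a sequence is its maximum minus its minimum. A periodic set of occupied orbitals $\{\kappa_i\}\subset\frac\Phi2+\mathbb Z$, listed in increasing order, is *balanced* if $\kappa_i-i\Phi/N$ has spread less than 1. Equivalently, $\kappa_i=\frac\Phi2+\lfloor id/r+\text{const}\rfloor$. There are $d$ such sets, all translates of one another. Their normalized Slater determinants $S=(S_1,\dots,S_d)$ are the Tao–Thouless states.

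A smooth function of $\tau$ is *negligible* if it and each of its derivatives decay exponentially as $\tau_2\to\infty$, uniformly for bounded $\tau_1$. Particle numbers are held fixed.

A smooth family $\Psi=(\Psi_1,\dots,\Psi_d)$ of LLL states, nonzero for every $\tau$, is a *regular multiplet with exponents $(w,h)$* if:

- **(M1)** $t(\gamma)\Psi=\rho(\gamma)\Psi$ with constant unitary matrices $\rho(\gamma)$;
- **(M2)** $\Psi$ has weight $w$;
- **(M3)** $\Psi\propto e(h\tau_1)\,(CS+\text{negligible})$ with a constant unitary matrix $C$.

By (M1) and Schur's lemma the states are orthogonal with equal norms, and their Berry connection is a scalar. For normalized states it is $\mathcal A=d^{-1}\sum_\lambda\operatorname{Im}\langle\Psi_\lambda|\mathrm d\Psi_\lambda\rangle$. The viscosity is defined by [5]
$$\mathrm d\mathcal A=v(\tau)\,\frac{\mathrm d\tau_1\wedge \mathrm d\tau_2}{4\tau_2^2}.$$

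**Lemma 1.** *A regular multiplet has $\bar v=2w-24h$.*

*Proof.* A Gaussian integral gives the connection $\mathrm d\tau_1/4\tau_2$ for each normalized orbital. By (M3),
$$\mathcal A=(2\pi h+N/4\tau_2)\,\mathrm d\tau_1+\text{negligible},$$
so the integral defining $\bar v$ converges absolutely. By (M2), $\mathcal A$ is invariant under $\tau\to\tau+1$ and changes by $w\,\mathrm d\arg\tau$ under $\tau\to-1/\tau$.

Apply Stokes' theorem to $\mathcal F\cap\{\tau_2<Y\}$. The vertical sides cancel. The two halves of the arc give $-w(\frac\pi2-\frac{2\pi}3)=\pi w/6$. The top side tends to $-2\pi h$. Multiplying by $12/\pi$ gives the result. ∎

The filled level $\Omega=\det\theta^\Phi_c(\xi_i)$ is regular with $(w,h)=(\Phi/2,0)$.

## 3. Anyon Wave Functions on the Torus

### 3.1 A basis labelled by tilings

Fix $\alpha=a/b>0$ in lowest terms and integers $N\ge1$, $k\ge0$. Put
$$K=N+k,\qquad\Phi_\alpha=\alpha N+k,\qquad L=aN+bk.$$
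An LLL wave function of $N$ anyons with statistics $\alpha$ at flux $\Phi_\alpha$ has the form $\Delta^\alpha f$. Here $f$ is symmetric and $\mathbb C^b$-valued, it equals $e(\frac12y\cdot(k+\alpha\mathbf 1\mathbf 1^T)z)$ times an entire function of $z$, and
$$f(\dots,\xi_i+\gamma,\dots)=\epsilon(\gamma)^k\,e\big(\gamma\wedge(k\xi_i+\alpha\Xi)/2\big)\,\rho_\alpha(\gamma)f.\tag{5}$$
Call this space $\mathcal E(\alpha,N,k)$, with inner product $\langle f,f'\rangle=\int|\Delta|^{2\alpha}\sum_l\bar f_lf'_l$. For even $p>0$, multiplication by $\Delta^p$ is an isometric inclusion
$$\mathcal E(\alpha+p,N,k)\to\mathcal E(\alpha,N,k+pN).\tag{6}$$
The space $\Delta\cdot\mathcal E(1,N,k)$ is the full fermionic LLL space at flux $N+k$.

A *tiling* $T$ is an $L$-periodic tiling of the line with end points in $\frac{L+ab}2+\mathbb Z$. Each period has $N$ tiles of a first kind, of length $a$, and $k$ tiles of a second kind, of length $b$. The *pattern* of $T$ is the increasing sequence $\kappa_i$ for which the $b\kappa_i$ are the centres of the first-kind tiles. It satisfies
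$$\kappa_{i+1}-\kappa_i\in\alpha+\mathbb Z_{\ge0},\qquad\kappa_{i+N}=\kappa_i+\Phi_\alpha .$$

A *window* $\kappa$ consists of $N$ consecutive terms of the pattern. Let $Q(T)$ be the sum over a window of the squared deviations of $\kappa_i-i\Phi_\alpha/N$ from their mean. The pattern is *balanced* if these numbers have spread less than 1.

For a window $\kappa$ put $\mu=\kappa-(\alpha-1)\delta$ and $G=K+(\alpha-1)\mathbf 1\mathbf 1^T$, and define
$$B_\kappa=\sum_{\sigma\in S_N}\ \sum_{\beta\in\mathbb Z^N,\ \beta\cdot\mathbf 1=0}\operatorname{sgn}\sigma\;g^G_{\sigma\mu+K\beta}.$$
We place $B_\kappa$ in the component $l$ for which $e(\mu_i)=(-1)^{K-1+a}e(al/b)$.

**Lemma 2.** *A basis of $\mathcal E(\alpha,N,k)$ is*
$$f_T=q^{-m_T}\,\Delta^{-1}\sum_{\text{windows }\kappa\text{ of }T}\pm B_\kappa,\qquad m_T=\tfrac12\Big(\frac1K-\frac1{\Phi_\alpha}\Big)Q(T),$$
*where the signs of successive windows differ by $(-1)^{k+a}$.*

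*Proof.* Multiplication by $\Delta$ identifies the space with a space of antisymmetric theta functions. Expand $\Delta f=\sum c_\mu g^G_\mu$. The $x$-conditions in (5) give the stated relation between $\mu$ and $l$. The $y$-conditions give $c_{\mu+Ge_i}=(-1)^{K-1+a}c_\mu$, where $e_i$ is the $i$-th unit vector.

In particular $c_\mu$ is invariant under $\mu\to\mu+K(e_i-e_j)$. By antisymmetry it vanishes unless the $\mu_i$ are distinct mod $K$. Each such $\mu$ is equivalent to exactly one with $\mu_1<\dots<\mu_N<\mu_1+K$, and these correspond exactly to windows.

The remaining relation replaces $\mu$ by a cyclic permutation of $\mu+Ge_1$. This is the next window $(\kappa_2,\dots,\kappa_N,\kappa_1+\Phi_\alpha)$, and its sign is $(-1)^{K-1+a}(-1)^{N-1}=(-1)^{k+a}$. ∎

For $\alpha=1$, $\Delta f_T$ is the Slater determinant of the pattern, up to a constant phase.

### 3.2 The thin torus

**Lemma 3.** *(i) $\langle f_T,f_{T'}\rangle=N!\,(2\Phi_\alpha\tau_2)^{-N/2}(\delta_{TT'}+\text{negligible})$.*

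*(ii) The inclusion (6) takes $f_T$ to $\pm$ the basis vector with the same pattern, plus a combination of basis vectors with negligible coefficients.*

*Proof.* By the Weyl–Kac character formula, $B_\kappa=g^G_\mu\,D\,\chi_\kappa(u)$. Here $\chi_\kappa$ is the character of the integrable $\widehat{sl}_N$ module with Dynkin labels $\kappa_{i+1}-\kappa_i-\alpha$, divided by its highest term. It is a power series with constant term 1 that converges absolutely for $|u_1\cdots u_N|<1$ [14, §§10.4, 10.6, 11.10]. For $N=1$, $D=\chi_\kappa=1$.

On $\mathcal C$ define $D^\alpha$ by the principal branch in each factor, and $\Delta^\alpha$ by (2). Expanding the squares gives
$$\frac{(\alpha-1)|\delta|^2}{2N}+\frac12\mu\cdot G^{-1}\mu-\frac{|\kappa|^2}{2\Phi_\alpha}=m_T .$$
Therefore
$$\Delta^\alpha f_T=\sum_\kappa\pm\, g^{\Phi_\alpha}_\kappa\,D^\alpha\chi_\kappa\qquad\text{on }\mathcal C.\tag{7}$$
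Let $\Gamma_T$ be the same sum without the factors $D^\alpha\chi_\kappa$. These factors are bounded on $\mathcal C$ for $\tau_2\ge1$, and they equal $1+O(\max|u_i|)$ for small $u$.

Each Gaussian is centred at a point of $\mathcal C$ whose cyclic gaps are at least $\alpha/\Phi_\alpha$. Where all the gaps of $y$ exceed $\alpha/2\Phi_\alpha$, the $u_i$ are exponentially small. Elsewhere the sum of the Gaussians is exponentially small. So $\Delta^\alpha f_T-\Gamma_T$ is exponentially small in $L^2(\Sigma)$, where
$$\Sigma=\{x\in[0,1]^N,\ 1>y_1>\dots>y_N>0\}.$$
At fixed $\xi$ this difference is holomorphic in $\tau$. Cauchy's estimates show that it is negligible.

The inner product is $N!$ times the integral over $\Sigma$. Integration over $x$ makes distinct windows orthogonal. The images of $\Sigma$ under the powers of $y\mapsto(y_N+1,y_1,\dots,y_{N-1})$ tile $\mathcal C$. Hence
$$\|\Gamma_T\|^2=\int_{\mathcal C}|g^{\Phi_\alpha}_\kappa|^2\,dy=(2\Phi_\alpha\tau_2)^{-N/2}+\text{negligible}.$$
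This proves (i). The two vectors in (ii) have the same $\Gamma_T$ up to a sign, because $p$ is even. So (ii) follows from (i). ∎

### 3.3 The integral over quasiholes

Let $k\ge1$. Exchanging the two kinds of tiles labels a basis $f'_T$ of $\mathcal E(1/\alpha,k,N)$ by the same tilings. Primes will refer to this space. Its coordinates are $\zeta_1,\dots,\zeta_k$, with sum $\Xi'$.

The wave function of $N$ particles in the presence of $k$ quasiholes, with its fractional Jastrow powers removed, is
$$\mathcal K(\xi,\zeta)=\Theta^{a,b}\Big(\frac\Xi b+\frac{\Xi'}a\Big)\frac{\Delta_{K}(\xi,\zeta)}{\Delta_N(\xi)\Delta_k(\zeta)}.$$
The quotient is a constant times $\eta^{1-Nk}\prod\vartheta(\xi_i-\zeta_j)$. By (3), $\mathcal K\in\mathcal E(\alpha,N,k)\otimes\mathcal E(1/\alpha,k,N)$, and it has weight 1. One step of the hierarchy is the antilinear map
$$(\mathcal Tf)_l(\xi)=\int\sum_m\mathcal K_{lm}(\xi,\zeta)\,\overline{f_m(\zeta)}\,|\Delta_k(\zeta)|^{2/\alpha}\,d\zeta.\tag{8}$$

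To evaluate it we need a fact about lattice paths. A *staircase* is an infinite path of unit steps to the right and upwards, with period $(N,k)$. Number the steps of each kind consecutively. Place the path so that their midpoints are $(\delta_i,n_i)$ and $(n'_j,\delta'_j)$, where $\delta_i=i-\frac{N+1}2$ and $\delta'_j=j-\frac{k+1}2$ for all integers $i,j$.

**Lemma 4.** *Let $Q$ and $Q'$ be the sums over a period of the squared deviations from the mean of $n_i-k\delta_i/N$ and of $n'_j-N\delta'_j/k$. Then:*

*(a) $\sum_{i=1}^Nn_i+\sum_{j=1}^kn'_j=0$;*

*(b) $NQ-kQ'=(N^2-k^2)/12$;*

*(c) one of the two sequences has spread less than 1 if and only if the other does.*

*Proof.* The function $H=Y-kX/N$ is periodic along the path. So $\oint P(H)\,dY=\frac kN\oint P(H)\,dX$ over a period, for every polynomial $P$. The two sequences are the midpoint values of $H$ and of $-NH/k$.

The choice $P=H$ gives (a). The choice $P=(H-\bar H)^2$, with $\bar H$ the mean, gives
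$$\frac{k^2}{N^2}Q'+\frac k{12}=\frac kN\Big(Q+\frac{k^2}{12N}\Big),$$
which is (b). The extreme values of $H$ occur at corners. If the two spreads are $s_1$ and $s_2$, the spread of $H$ is therefore $s_1+\frac kN=\frac kNs_2+1$. This gives (c). ∎

**Proposition 1.** *There are constant phases $\varepsilon_T$ such that*
$$\mathcal K=q^{h}\sum_T\varepsilon_T\,f_T\otimes f'_T,\qquad h=\frac{(a-b)(N-k)}{24\,(aN+bk)}.\tag{9}$$
*Consequently $\mathcal Tf=q^h\sum_T\varepsilon_T\langle f,f'_T\rangle f_T$, and $\mathcal T$ is a bijection for every $\tau$. One pattern of $T$ is balanced if and only if the other is.*

This is a form of the level–rank duality of free fermions [17]. What matters for us is the exponent $h$.

*Proof.* Expand $\Delta_K(\xi,\zeta)$ by (2), and split each exponent vector as $(\mu,\mu')$. Group the terms into orbits under permutations and zero-sum shifts by $K$ within each part. Each orbit has one representative in which both $\mu$ and $\mu'$ are increasing with spread less than $K$.

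Extend $\mu$ and $\mu'$ periodically, with period $K$ in their values. They then partition a coset of $\mathbb Z$. Reading the coset from left to right gives a numbered staircase, with
$$\mu_i=\delta_i+n_i+C,\qquad\mu'_j=\delta'_j+n'_j+C.$$
The zero-sum condition and Lemma 4(a) force $C=0$. Thus the orbits correspond one to one to numbered staircases.

Now multiply by the term $e(c/2)\,g^{ab}_c(\Xi/b+\Xi'/a)$ of $\Theta^{a,b}$, where $c\in\frac{ab}2+\mathbb Z$. The momenta become $\mu+\frac cb\mathbf 1$ and $\mu'+\frac ca\mathbf 1$. With $P=\sum\mu_i=-\sum\mu'_j$, we have
$$\frac{c^2}{ab}+\frac{P^2}{Nk}=\frac{b\,(P+cN/b)^2}{NL}+\frac{a\,(-P+ck/a)^2}{kL}.$$
This says that the powers of $q$ are exactly those in $B_\kappa(\xi)B'_{\kappa'}(\zeta)$, where
$$b\kappa_i=a\delta_i+bn_i+c,\qquad a\kappa'_j=an'_j+b\delta'_j+c.$$

These numbers are the images of the step midpoints under $(X,Y)\mapsto aX+bY+c$. That map turns the staircase into a tiling. Every tiling with one chosen window of each kind arises exactly once in this way.

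So the coefficient of $B_\kappa B'_{\kappa'}$ in $\Delta_N\Delta_k\mathcal K$ is a constant phase if the two windows belong to the same tiling, and is zero otherwise. By Lemma 2, $\mathcal K=\sum_T\varepsilon_T\,q^{m_T+m'_T}f_T\otimes f'_T$. Lemma 4(b) gives
$$m_T+m'_T=\frac{(\alpha-1)(NQ-kQ')}{2K\Phi_\alpha}=\frac{(\alpha-1)(N-k)}{24\,\Phi_\alpha},$$
which proves (9). The map $\mathcal T$ is bijective because the Gram matrix of the $f'_T$ is positive definite. The last statement is Lemma 4(c). ∎

Two rules follow. First, if a family $f$ has weight $w$ and its component index transforms by $U_{b/a}$, then (4) shows that
$$\mathcal Tf\ \text{has weight }1-w,\tag{10}$$
and its component index transforms by $U_{a/b}$. Second, by Lemma 3(i),
$$f\propto e(h'\tau_1)(f'_T+\text{negl.})\quad\Longrightarrow\quad\mathcal Tf\propto e((h-h')\tau_1)(\varepsilon_Tf_T+\text{negl.}),\tag{11}$$
where "negl." is a combination of basis vectors with negligible coefficients.

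## 4. Blok–Wen Hierarchical Wave Functions

### 4.1 An example

At level two we have $N=p_2N_2$ and $\Phi=p_1N+N_2$. With $d=p_1p_2+1$, the states are
$$\Psi_\lambda=\Delta_N^{p_1}\;\mathcal T\Big[\Delta_{N_2}^{p_2}\,\Theta^{d,p_1}_{\,\cdot\,\lambda}(\Xi'/p_1)\Big],\qquad\lambda\in\mathbb Z_d.$$
The bracket has weight $\frac12+\frac12p_2(N_2-1)$, and it tends to a pattern of equally spaced quasiholes. Rules (10) and (11) give
$$2w=1+p_1(N-1)-p_2(N_2-1),\qquad24h=\frac{(p_1-1)(p_2-1)}{p_1p_2+1}.$$
For $\nu=2/7$, that is $(p_1,p_2)=(3,2)$, Lemma 1 yields $\bar v=2N-\frac27$. We now treat all levels and verify the hypotheses of that lemma.

### 4.2 General hierarchical wave functions

Put $d_0=1$, $d_1=p_1$, $d_j=p_jd_{j-1}+d_{j-2}$ and $\alpha_j=d_j/d_{j-1}$. The particle numbers obey
$$N_{n+1}=0,\qquad N_{j-1}=p_jN_j+N_{j+1},\qquad N=N_1,\qquad\Phi=p_1N_1+N_2.$$
It follows that $d_jN_j+d_{j-1}N_{j+1}=\Phi$ for every $j$. The filling is $\nu=[0;p_1,\dots,p_n]$, with denominator $d=d_n$.

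Define $f^\lambda_j\in\mathcal E(\alpha_j,N_j,N_{j+1})$, for $\lambda\in\mathbb Z_d$, by
$$f_n^\lambda=\Theta^{d_n,d_{n-1}}_{\,\cdot\,\lambda}(\Xi_n/d_{n-1}),\qquad f^\lambda_{j-1}=\mathcal T(\Delta^{p_j}f^\lambda_j),\qquad\Psi_\lambda=\Delta^{p_1}f^\lambda_1.\tag{12}$$
Here $\Xi_j$ is the sum of the coordinates at level $j$. Each step is defined because $\alpha_j=p_j+1/\alpha_{j-1}$.

Written out, (12) is the multiple integral of [1, section 3.2] with $a_0=b_0=\frac12$, in a different gauge and normalization. Our theta characteristics differ from those of [1] by integers, which only relabel and rephase the states. Every step of (12) is injective, so $\Psi_\lambda\ne0$ for all $\tau$.

**Property (M1).** The integrand contains the factors $\theta^{d_jd_{j-1}}_{c_j}(X_j)$, conjugated for even $j$, where
$$X_j=\frac{\Xi_j}{d_{j-1}}+\frac{\Xi_{j+1}}{d_j},\qquad c_j=\tfrac12d_jd_{j-1}+d_j\lambda_{j-1}+d_{j-1}\lambda_j .$$
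Here $\lambda_0=0$, $\lambda_n=\lambda$, and the other $\lambda_j\in\mathbb Z_{d_j}$ are summed over. Shift the particles of all levels by $\gamma/\Phi$. Differences of coordinates are unchanged, and $X_j$ moves by $\gamma/(d_jd_{j-1})$. The resulting gauge factors multiply to $e(\gamma\wedge\Xi_1/2)$, which $t(\gamma)$ cancels.

For $\gamma=(1,0)$, the $j$-th theta function acquires the phase $-e(\lambda_{j-1}/d_{j-1}+\lambda_j/d_j)$. The alternating product telescopes to $\pm e(\pm\lambda/d)$.

For $\gamma=(0,1)$, each $c_j$ increases by 1, with a constant sign. This shifts $\lambda_j$ by the inverse of $d_{j-1}$ mod $d_j$. The shifts read from levels $j$ and $j+1$ agree, since $d_{j+1}\equiv d_{j-1}\pmod{d_j}$. So the $\Psi_\lambda$ are permuted up to sign, and (M1) holds.

**Property (M2).** The family $f_n$ has weight $\frac12$. The matrices $U_{\alpha_j}$ and $U_{1/\alpha_{j-1}}$ agree up to a phase, so (10) applies at each step. Hence
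$$2w=1+\sum_{j=1}^n(-1)^{j-1}p_j(N_j-1).\tag{13}$$

**Property (M3).** Up to constant phases, the $f^\lambda_n$ are the basis vectors of the $d$ tilings with $k=0$. These are balanced and have $m_T=0$. Apply Lemma 3(ii) and (11) alternately, and finish with the inclusion of $\mathcal E(p_1,N,N_2)$ in $\mathcal E(1,N,\Phi-N)$. Balance is preserved at each step, and distinct patterns stay distinct. So (M3) holds, with
$$24h=\frac1\Phi\sum_{j=1}^{n-1}(-1)^{j-1}(d_j-d_{j-1})(N_j-N_{j+1}).$$
The $j$-th product equals $\Phi-d_{j-1}N_j-d_jN_{j+1}$, and the sum telescopes. Using $N_n=\Phi/d_n$, we get
$$24h=\frac{1+(-1)^n}2-\nu-(-1)^n\frac{d_{n-1}}{d_n}.\tag{14}$$

The tridiagonal matrix $\Lambda$ of [1] has diagonal entries $(-1)^{j-1}p_j$, and its pivots alternate in sign. The Wen–Zee shift [7] and the central charge, which is the signature of $\Lambda$, are
$$N\mathcal S=\sum_j(-1)^{j-1}p_jN_j,\qquad c_-=\frac{1-(-1)^n}2.\tag{15}$$
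The Barkan–Hickerson–Knuth formula [18] for $r/d=[0;p_1,\dots,p_n]$ states that
$$12\,s(r,d)=\sum_j(-1)^{j-1}p_j+\frac rd-(-1)^n\frac{d_{n-1}}{d_n}-3\,\frac{1-(-1)^n}2.\tag{16}$$
Substituting (13)–(16) into $\bar v=2w-24h$ gives (1). This proves case (A).

## 5. Wave Functions at Every Odd Denominator

### 5.1 The construction

Quasihole condensation alone misses fillings such as $2/5$. To reach them we use the composite fermion hierarchy of Jain and Goldman [19], which has two operations. Let $\phi$ be a regular multiplet of $N'$ particles at filling $\nu'$, with exponents $(w',h')$, shift $\mathcal S'$ and central charge $c'_-$.

*Conjugation* [20]. For $\nu'<1$ put $\phi^c(\xi)=\int\Omega(\xi,\zeta)\overline{\phi(\zeta)}\,d\zeta$. The standard quantum numbers are
$$\nu=1-\nu',\qquad N\mathcal S=\Phi-N'\mathcal S',\qquad c_-=1-c'_-.\tag{17}$$

*Flux attachment.* Let $\Phi_*$ be the flux of $\phi$. Fill the Landau levels $0,\dots,\ell-1$, where $\ell\ge0$, and put $\phi$ in level $\ell$. Then attach two flux quanta to each particle and project to the LLL. With $N=\ell\Phi_*+N'$ and $\Phi=\Phi_*+2N$, the standard quantum numbers are
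$$N\mathcal S=N'\mathcal S'+\ell^2\Phi_*+2\ell N'+2N,\qquad c_-=c'_-+\ell.\tag{18}$$
Write $\nu_*=\ell+\nu'=r/d_*$. The new filling is $\nu=r/d$, with $d=d_*+2r$.

We start from the filled level, which has $\mathcal S=c_-=1$. An odd-denominator filling above $\frac12$ is the conjugate of one below $\frac12$. A filling below $\frac12$ comes by flux attachment from a unique pair $\ell\ge0$, $\nu'\in(0,1]$, and $\nu'$ has a smaller odd denominator. Both operations preserve $\gcd(N,\Phi)$. So every filling and particle number in case (B) is reached.

The Laplace expansion of $\Omega$ shows that conjugation maps each Slater determinant antilinearly to the complementary one. By Proposition 1 with $\alpha=1$, it preserves balance. Hence $\phi^c$ is regular with exponents $(\Phi/2-w',-h')$, and $\bar v$ becomes $\Phi-\bar v$. Since $s(d-r,d)=-s(r,d)$, conjugation preserves (1).

We now define flux attachment precisely. At flux $M$ the raising operator is $\nabla=\partial_z-\pi M\bar z/2\tau_2$. It has weight 1 and commutes with magnetic translations. Split the variables into blocks $I_0,\dots,I_\ell$, and set $l_i=l$ for $i\in I_l$. With $\Omega$ at flux $\Phi_*$, put
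$$F_\lambda=\operatorname{Antisym}\Big[\prod_i\nabla_i^{l_i}\,F^0_\lambda\Big],\qquad F^0_\lambda=\Omega(I_0)\cdots\Omega(I_{\ell-1})\,\phi_\lambda(I_\ell).$$
This family is nonzero, satisfies (M1), and has weight $w_F=w'+\ell N'+\ell^2\Phi_*/2$.

**Lemma 5.** *After a constant unitary change of the label $\lambda$,*
$$F_\lambda=\sum_{l\in\mathbb Z_r}\Theta^{d_*,r}_{l\lambda}(\Xi/r)\,R_l,$$
*where $R$ depends only on differences of coordinates.*

*Proof.* The total lowering operator annihilates $F$, because the lower levels are full. So at fixed differences, $F$ is an LLL function of $X=\Xi/r$ at flux $rd_*$.

The operator $t(d_*\gamma)$ shifts $X$ by $\gamma$. It commutes with every $t(\gamma')$, so it acts on $F$ by a constant scalar. Dividing this scalar by $\epsilon(\gamma)^{rd_*}$ gives a character of $\mathbb Z^2$. Since $F$ has a weight, the character is $SL(2,\mathbb Z)$-invariant, and hence trivial.

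Thus $F_\lambda=\sum_{l,m}\Theta^{d_*,r}_{lm}(X)R^\lambda_{lm}$. By (3) and (M1), for each $l$ the matrix $(R^\lambda_{lm})_{\lambda m}$ intertwines $\rho_{r/d_*}$ with $\rho$. By Schur's lemma it is a multiple $R_l$ of one fixed unitary matrix. ∎

Let $\Pi$ be the LLL projector at flux $\Phi$. The new multiplet is
$$\Psi_\lambda=\Pi\Big[\sum_l\Theta^{d,r}_{l\lambda}(\Xi/r)\,\Delta^2R_l\Big],\qquad\lambda\in\mathbb Z_d.\tag{19}$$

By (3) and (4), $R$ transforms under lattice shifts and modular transformations by the complex conjugates of $\rho_{d_*/r}$ and $U_{d_*/r}$. Since $d/r=d_*/r+2$, the bracket in (19) obeys the boundary conditions at flux $\Phi$. For the same reason $\Psi$ has weight $w_F+N-1$. Property (M1) follows from the second line of (3).

On bounded functions, $\Pi$ is given by the planar Bergman kernel, which factorizes into centre-of-mass and relative parts. Put $R'=\Pi_{\rm rel}(\Delta^2R)$. For any bounded LLL function $\theta(\Xi)$ of flux 2,
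$$\Psi_\lambda=\sum_l\Theta^{d,r}_{l\lambda}R'_l,\qquad\Pi[\theta(\Xi)\Delta^2F_\lambda]=\theta(\Xi)\sum_l\Theta^{d_*,r}_{l\lambda}R'_l.\tag{20}$$
The choice $\theta=\vartheta^2$ gives Jain's usual projected wave function. It lies in the span of the $\Psi_\lambda$, by Lemma 2 applied to the single variable $\Xi/r$ with $\alpha=d/r$ and $k=0$. So (19) is the translation multiplet of the usual state.

### 5.2 Regularity

**Proposition 2.** *The family (19) is a regular multiplet, with*
$$w=w'+\ell N'+\tfrac12\ell^2\Phi_*+N-1,\qquad24h=24h'+(\nu_*-\nu)(1-r^{-2}).\tag{21}$$

*Proof.* It remains to prove non-vanishing and (M3). We use (20) with $\theta=g^2_0$, and write $\mathcal J=g_0^2(\Xi)\Delta^2$.

**Step 1: the projection.** The following form of the projection goes back to [21]. Let $\nabla_F$ and $\nabla_{\mathcal J}$ act on the two factors of a product of LLL functions. Their sum is the raising operator of the product, and $\Pi$ annihilates its image. So under $\Pi$ we may replace $\nabla_F$ by $\nabla_F-\frac{\Phi_*}\Phi(\nabla_F+\nabla_{\mathcal J})$.

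On the holomorphic parts, this operator is
$$\mathcal D=(2N\partial_F-\Phi_*\partial_{\mathcal J})/\Phi$$
plus a multiple of $y_F-y_{\mathcal J}$. The commutator of these two terms is a constant. At coinciding points, its $l$-th power is therefore a monic polynomial of degree $l$ in $\mathcal D$, and it yields a holomorphic function. The lower powers of $\mathcal D$ are removed by row operations, because the lower levels are full. On holomorphic parts we obtain
$$\Pi[\mathcal JF_\lambda]=\operatorname{Antisym}\Big[\prod_i\mathcal D_i^{l_i}\,F^0_\lambda\,\mathcal J\Big].\tag{22}$$

**Step 2: non-vanishing.** This is clear for $\ell=0$. For $\ell\ge1$, choose generic points $Z_1,\dots,Z_{\Phi_*}$. Place a cluster of $\ell+1$ variables at each of the first $N'$ points, and a cluster of $\ell$ variables at each of the others.

The lowest Taylor term of $\mathcal J$ at this configuration is a nonzero multiple of $\prod V^2$, with one Vandermonde determinant $V$ per cluster. Its degree is $2\sum l_i$. Therefore the part of (22) of degree $\sum l_i$ comes only from the terms in which all derivatives act on $\mathcal J$ and $F^0$ is evaluated at the cluster points.

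Such a term vanishes unless each block contains at most one variable from each cluster. The surviving terms add up to a nonzero multiple of
$$\Omega(Z)^\ell\,\phi_\lambda(Z_1,\dots,Z_{N'})\prod_{\text{clusters}}V(\partial)V^2.$$
Finally $V(\partial)V^2\ne0$, since $V(\partial)^2V^2$ is a sum of squares of coefficients with positive weights. So $R'\neq0$, and by (20) every $\Psi_\lambda$ is nonzero.

**Step 3: the expansion.** Let $\kappa$ be a window of an electron pattern, and let $C_\kappa$ be the coefficient of $g^\Phi_\kappa$ in $\sum_\lambda\Psi_\lambda$. Different $\Psi_\lambda$ contain different total momenta, so the $C_\kappa$ determine each of them.

Sum the two expressions in (20) over $\lambda$. Their terms of equal total momentum differ only by a power of $q$, which is the centre-of-mass part of the exponent. Insert (2) twice into (22), and let $\perp$ denote the projection orthogonal to $\mathbf 1$. Then
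$$C_\kappa\propto\sum_{\delta',\delta''}\operatorname{sgn}\delta'\operatorname{sgn}\delta''\;a(\mu,\kappa)\,q^E,\qquad\mu=\kappa-\delta'-\delta'',$$
$$E=\frac{|\mu^\perp|^2}{2\Phi_*}+\frac{|\delta'|^2+|\delta''|^2}{2N}-\frac{|\kappa^\perp|^2}{2\Phi},$$
$$a(\mu,\kappa)=\sum_{T'}\phi_{T'}\det\big[\omega_i^{\,l}\,e(\mu_i/2)\,1_{\mu_i\equiv c\ (\Phi_*)}\big]_{(l,c),\,i}.$$
Here $\omega_i=2\pi\sqrt{-1}\,(\mu_i-\Phi_*\kappa_i/\Phi)$, and the $\phi_{T'}$ are the Slater coefficients of $\sum_\lambda\phi_\lambda$. The rows of the determinant are all orbitals $c$ for $l<\ell$, and the orbitals of $T'$ for $l=\ell$.

**Step 4: the smallest exponent.** At the point $y=-\kappa^\perp/\Phi$, which lies in $\mathcal C$,
$$E=\frac{\Phi_*}2\Big|y+\frac{\mu^\perp}{\Phi_*}\Big|^2+\frac N2\Big|y+\frac{\delta'}N\Big|^2+\frac N2\Big|y+\frac{\delta''}N\Big|^2.$$
On $\mathcal C$ we have $|y+\delta'/N|>|y+\delta/N|$ for $\delta'\ne\delta$. This restates the fact that every other term of $D$ in (2) is a nonconstant monomial in the $u_i$. Replacing $\delta'$ and $\delta''$ by $\delta$, and then minimizing over $y$, gives
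$$E\ge\frac N{\Phi_*\Phi}\,|\upsilon|^2,\qquad\upsilon=\mu^\perp-\frac{\Phi_*}N\delta.$$

The minimum of $|\upsilon|^2$ is a classical lattice problem [22]. Lowering a largest $\upsilon_i$ by 1, or raising a smallest one by 1, and then recentring, changes $|\upsilon|^2$. The two changes add up to $2-2/N-2\,(\text{spread})$. So every minimizer has spread less than 1.

Modulo 1, the $\upsilon_i$ take $r$ equally spaced values, each $N/r$ times. Every $\upsilon$ of spread less than 1 therefore has $|\upsilon|^2=N(1-r^{-2})/12$. We conclude that
$$E\ge h_0:=\frac{(\nu_*-\nu)(1-r^{-2})}{24},$$
with equality exactly when $\delta'=\delta''=\delta$ and $\kappa$ is balanced.

The exponent $E$ grows quadratically in $(\delta',\delta'')$, while the determinants grow polynomially. By (M3) for $\phi$,
$$\Psi\propto e((h'+h_0)\tau_1)\,(CS+\text{negligible})$$
with some constant matrix $C$.

**Step 5: the leading coefficient.** Choose a balanced $T'$ for which the limit of $\phi_{T'}$ is nonzero. Add $\ell$ to all its occupation numbers, and list the resulting momenta as a nondecreasing sequence $\mu_i$, with $\mu_{i+N}=\mu_i+\Phi_*$.

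Apply Lemma 4(c) to the staircase of heights $\mu_i$. It says that balance is a property of the counting function minus its linear part. Adding $\ell$ to every occupation number does not change this difference. So $\mu_i-i\Phi_*/N$ has spread less than 1, and $\kappa=\mu+2\delta$ is a balanced window.

Only this $T'$ contributes to $a(\mu,\kappa)$. Its determinant is block diagonal, with one Vandermonde determinant in the $\omega_i$ for each orbital. Now $\omega_i$ is a nonzero multiple of $\mu_i-\Phi_*\delta_i/N$, which is periodic in $i$. The members of one block can be shifted by periods so that they have equal $\mu_i$ and different $i$. Their $\omega_i$ are therefore distinct, and $C\ne0$.

Finally, $C$ intertwines the irreducible actions of $t(\gamma)$ on $S$ and on $\Psi$. So it is a positive multiple of a unitary matrix. This proves (M3) and (21). ∎

### 5.3 The average

Lemma 1, (18) and (21) show that flux attachment changes $\bar v-N\mathcal S$ by
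$$-2-(\nu_*-\nu)(1-r^{-2}).\tag{23}$$
Dedekind reciprocity [18] states that
$$12s(r,d)+12s(d,r)=-3+\frac rd+\frac dr+\frac1{rd}.$$
Apply it to $d$ and to $d_*$, and use $s(d,r)=s(d_*,r)$. This gives
$$12s(r,d)-12s(r,d_*)=2-(\nu_*-\nu)(1+r^{-2}).$$
The sum $s(r,d_*)$ is the Dedekind sum of $\nu'$, and $c_--\nu$ increases by $\nu_*-\nu$. So $-2(c_--\nu)-12s$ also changes by (23).

The filled level has $\bar v=N$ and satisfies (1). Both operations preserve (1), and case (B) follows by induction. ∎

## 6. Remarks about the Formula

Some values of (1) are the following.

| $\nu$ | $\mathcal S$ | $c_-$ | $\bar v$ |
|---|---|---|---|
| 1/3 | 3 | 1 | $3N-2$ |
| 2/3 | 0 | 0 | $2$ |
| 2/5 | 4 | 2 | $4N-16/5$ |
| 3/5 | −1 | −1 | $-N+16/5$ |
| 3/7 | 5 | 3 | $5N-30/7$ |
| 2/7 | 2 | 0 | $2N-2/7$ |
| 4/11 | 4 | 2 | $4N-54/11$ |

The filling $2/7$ provides a check. It is reached by quasihole condensation in section 4.1, and also by attaching flux to the $2/3$ state. The two calculations use different exponents, (9) and (21), and give the same result. For one particle at filling $1/m$, (1) reduces to the single-orbital value $\bar v=1$.

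The Dedekind sum depends only on the filling. So the averages at two system sizes determine both $\mathcal S$ and $c_-$. The combination $c_--\nu$ also appears in the momentum polarization of Park and Haldane [23].

The formula extends beyond trial states under an overlap condition. Let $P(\tau)$ be a smooth, modular covariant family of rank-$d$ projectors in the LLL that commute with $t(\gamma)$. Suppose that $P$ differs negligibly from the projector on the Tao–Thouless states, and that $P\Psi\ne0$ for every $\tau$, where $\Psi$ is one of our multiplets. Then $P\Psi$ is regular with the same exponents, so the range of $P$ obeys (1). We have not verified these conditions for Coulomb ground states.

The average cannot be replaced by a pointwise identity at finite $N$. The proof of Lemma 1 shows that $v(\tau)\to N$ on a thin torus, as observed in [10]. However, if $v(\tau)/N$ converges in $L^1(\mathcal F)$ to a constant as $N\to\infty$, then (1) forces that constant to be $\mathcal S$.

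Our composite fermion states use the exact LLL projection, and fillings above $\frac12$ are defined by conjugation. The Jain–Kamilla projection and the reverse-flux wave functions are not covered.

## 7. Summary and Conclusion

The integral over quasiholes in the torus hierarchy is diagonal in a basis of periodic tilings, apart from a Gram matrix that becomes scalar on a thin torus. This fixes the modular weight and the thin-torus phase of every Blok–Wen state. A direct expansion fixes the same two numbers for projected composite fermion states at all odd-denominator fillings. Stokes' theorem then gives the averaged Hall viscosity,
$$\bar\eta_H=\frac\hbar{4A}\Big[N\mathcal S-2(c_--\nu)-12\,s(r,d)\Big].$$
Read's relation thus holds on average for these states without any screening assumption, and its finite-size correction is known exactly.
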